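\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Square-Root Fluctuations of Localized States in a Quantum Kicked Rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far localized states depart from an exponential lineshape in the quadratic kicked rotor that maps onto a nearest-neighbor chain. For every kick strength and almost every Planck constant, each quasienergy state decays at exactly the Lloyd rate, and the logarithm of its fluctuation over $N$ sites is of order $\sqrt N$. The upper and lower bounds agree up to powers of $\log N$. The same law holds at the golden mean for almost every quasimomentum, and for the eigenfunctions of the associated Schr\"odinger operator. At the golden mean we also prove a bound with no exceptional parameters: every stretch of $N$ sites contains a shoulder of relative height at least $\exp(N^{1/3-o(1)})$. The fluctuations therefore do not obey the power law inferred from numerical decimation.
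\end{abstract}

\maketitle

A periodically kicked quantum rotor can stop absorbing energy even though its classical counterpart diffuses. Fishman, Grempel and Prange traced this effect to Anderson localization in angular momentum~\cite{FGP}. Their simplest example has the one-step evolution operator
\begin{equation}
U=e^{-iK(m)}e^{-iV(\theta)/\hbar},\quad
K(m)=2\pi(\alpha m^2+\beta m),\quad
V=-2\hbar\arctan(k\cos\theta-E).
\end{equation}
Here $k>0$ is the kick strength, $E$ is real, $\alpha=\hbar/4\pi$, and $\beta$ is set by the quasimomentum. If $U\phi=e^{-i\omega}\phi$ and $\phi=[1-i(k\cos\theta-E)]u$, the Fourier coefficients of $u$ satisfy the tight-binding model (TBM)
\begin{equation}
T_mu_m+\frac k2(u_{m+1}+u_{m-1})=Eu_m,\qquad
T_m=\tan\frac{\omega-K(m)}2 .
\label{tbm}
\end{equation}
At a pole of $T_m$, the equation is understood to be multiplied by the corresponding cosine.

If the $T_m$ are replaced by independent Cauchy variables, Eq.~\eqref{tbm} becomes the Lloyd model~\cite{Lloyd}. Its inverse localization length is
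\begin{equation}
\gamma=\log|\mu|,\qquad \mu+\mu^{-1}=2(i-E)/k,\qquad |\mu|>1,
\end{equation}
so that $\sinh\gamma=1/k$ when $E=0$. We define the fluctuations $\eta_m$ on the right of the origin by
\begin{equation}
u_m=e^{-\gamma m}\eta_m .
\end{equation}
The left side is obtained by reversing the signs of $m$ and $\beta$.

Satija, Sundaram and Ketoja~\cite{SSK} studied $\eta_m$ by numerical decimation, for linear $K(m)$ and for the quadratic rotor with $\alpha=\sqrt5-1$ and $\beta=E=0$. They described both cases by a power law $|\eta_m|\approx m^p$. In the quadratic case they found that $p$ depends erratically on $k$ and that the lineshapes have ``shoulders''.

The linear rotor is now understood in great detail~\cite{JL}. Rigorous results on the quadratic case long required weak hopping~\cite{B,SY}. Recently Shi and Wen~\cite{SW} treated Eq.~\eqref{tbm} with $\beta=0$ as an eigenvalue problem for $E$. For every $k$ and almost every $(\alpha,\omega)$ they proved localization, with a decay rate of at least $\frac1{40}\operatorname{arsinh}(1/k)$. Jian, Shi and Yan~\cite{JSY} replaced the tangent by a bounded monotone function and obtained the exact rate, that is, the analogue of $\log|\eta_m|=o(m)$ for pairs of neighboring sites. To our knowledge, the size of the fluctuations has not been determined for either model.

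In this paper we show that \emph{it is $\log|\eta_m|$, and not $\eta_m$, that follows a power law, and that the exponent is $1/2$}. Write $\|x\|$ for the distance from $x$ to the integers. We call $\alpha$ Diophantine if $\|q\alpha\|\ge c/(q\log^22q)$ for some $c>0$ and all $q\ge1$. Almost every number is Diophantine, and so is every quadratic irrational. Put $R_m=(|u_{m-1}|^2+|u_m|^2)^{1/2}$. Our first result covers the exact model of Ref.~\cite{SSK} at every quasienergy.

\medskip\noindent\textbf{Theorem 1.} \emph{There is an absolute constant $B$ with the following property. Let $\alpha$ be Diophantine, let $N\ge N_0(\alpha,k,E)$, and put $L=\lfloor N^{2/3}/\log^BN\rfloor$. For all $\beta$ and $\omega$, every window of $N$ consecutive sites contains a site $i$ at which every solution of Eq.~\eqref{tbm} satisfies}
\begin{equation}
R_{i+L}\ge R_i\exp\big(-\gamma L+\sqrt L/\log^2N\big).
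\label{shoulder}
\end{equation}

Since $e^{\gamma m}R_m$ is comparable to $\max(|\eta_{m-1}|,|\eta_m|)$, this forces
\[
\max_{N\le m\le4N}\big|\log|\eta_m|\big|\ge N^{1/3-o(1)} .
\]
No solution has power-law fluctuations about the Lloyd exponential.

The second result gives the sharp exponent. By a \emph{lineshape} we mean a solution of Eq.~\eqref{tbm} that grows at most polynomially and does not vanish identically for large positive $m$.

\medskip\noindent\textbf{Theorem 2.} \emph{There is an absolute constant $C_0$ such that, for each $k>0$ and in each case below, every lineshape satisfies}
\begin{equation}
\frac{\sqrt N}{\log^{C_0}N}\le\max_{N\le m\le4N}\big|\log|\eta_m|\big|\le\sqrt N\,\log^{C_0}N
\label{main}
\end{equation}
\emph{for all sufficiently large $N$:}

(a) \emph{any fixed $\beta$ and $E$, almost every $\alpha$, and all $\omega$;}

(b) \emph{any fixed Diophantine $\alpha$ and fixed $E$, almost every $\beta$, and all $\omega$;}

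(c) \emph{any fixed $\beta$ and $\omega$, almost every $\alpha$, and all $E$;}

(d) \emph{any fixed Diophantine $\alpha$, fixed $\beta$ and $E$, and almost every $\omega$, with the growth condition imposed only as $m\to+\infty$.}
\medskip

Cases (a) and (b) concern the quasienergy states of the rotor. Case (c) sharpens the theorem of Shi and Wen in its own setting: it holds at each phase, and it gives both the exact rate and the order of the correction. Case (d) concerns the solution that decays to the right, and includes the parameters of Ref.~\cite{SSK}.

The determinant factorization below, and the use of Weyl sums to bound its factors sublinearly, are due to Shi and Wen~\cite{SW}. Our exclusion of double resonances follows Refs.~\cite{BG,SW,JSY}. Two further steps give the size of the fluctuations. We write the logarithm of the determinant as a sum of terms that each involve only a power of $\log N$ sites. We then correlate this sum with a Weyl sum, which yields lower bounds at an individual quasienergy.

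Throughout, $|E|\le E_0$, $e(x)=e^{2\pi ix}$ and $\ell=\log N$. The constants $C,c>0$ may depend on $k$ and $E_0$, and also on $\alpha$ except in integrals over $\alpha$. We write $F\lesssim G$, or $F=O^*(G)$, if $|F|\le C\ell^{C'}G$ with an absolute exponent $C'$. The number $B$ is always chosen after these exponents.

We begin with the determinants. Put $z=e^{i\omega}$, $\chi_m=e^{-iK(m)}$ and $T_m(w)=i(1-w\chi_m)/(1+w\chi_m)$, so that $T_m=T_m(z)$. For an interval $I=[a,b]$, let $W_I$ be the restriction of $k\cos\theta-E$ to $I$. The matrices $\mathcal C_I=(1+iW_I)(1-iW_I)^{-1}$ and $U_I=\operatorname{diag}(\chi_m)\,\mathcal C_I$ are unitary. Define
\[
P_I(w)=\det(1-wU_I),\quad \Pi_I(w)=\prod_{m\in I}(1+w\chi_m),\quad
D_I(w)=\det\big[\tfrac2k(W_I+T(w))\big].
\]
Empty determinants equal one. With $Z=w\operatorname{diag}(\chi_m)$ we have $(1+Z)(W_I+T)=(1-Z\mathcal C_I)(i+W_I)$. Hence
\begin{equation}
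D_I=d_{|I|}\frac{P_I}{\Pi_I},\qquad d_j=\frac{\mu^{j+1}-\mu^{-j-1}}{\mu-\mu^{-1}},\qquad c\le e^{-\gamma j}|d_j|\le C .
\label{factor}
\end{equation}

The transfer matrix $A_I$ maps $(u_a,u_{a-1})$ to $(u_{b+1},u_b)$ and has determinant one. Up to signs, its entries are the values at $z$ of $D_{[a,b]}$, $D_{[a+1,b]}$, $D_{[a,b-1]}$ and $D_{[a+1,b-1]}$. Thus every solution satisfies
\begin{equation}
R_{b+1}\ge R_a/\|A_I\| .
\label{transfer}
\end{equation}
For $m\in I$, Cramer's rule gives
\begin{equation}
D_Iu_m=\pm D_{[m+1,b]}u_{a-1}\pm D_{[a,m-1]}u_{b+1}.
\label{cramer}
\end{equation}
After multiplication by $\Pi_I$ the coefficients are polynomials in $z$, and the identity also holds at poles.

The following lemma compares values on the unit circle with values inside it. For $0<\delta\le1/4$, put $r=1-\delta$ and $r'=1-2\delta$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $p(w)=\prod_{j=1}^d(1-wv_j)$ with $|v_j|=1$, and let $|\zeta|\le1$. Then}
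\begin{equation}
\log|p(\zeta)|=\log|p(r\zeta)|-\frac d2\log r-\sum_jq_j,\qquad
q_j=\log\frac{|1-r\zeta v_j|}{\sqrt r\,|1-\zeta v_j|}\ge0,
\label{radial}
\end{equation}
\emph{and $0\le-\frac d2\log r\le d\delta$. Suppose that $|\log|p||\le M$ at $r\zeta$ and at $r'\zeta$, and that $|1-\zeta v_j|\ge\rho$ for all $j$, where $\rho\le1$. Then $\sum_jq_j\le C(M+d\delta)\log(2/\rho)$.}

\emph{Proof.} For $v=\zeta v_j$ we have $|1-rv|^2/r=x+y$, where $x=|1-v|^2$ and $y=(1-r)(1/r-|v|^2)\in[0,1]$. So $q_j\ge0$. The corresponding quantity $y'$ at radius $r'$ is at least $2y$. Therefore
\[
2q_j=\log\Big(1+\frac yx\Big)\le\frac y{x+y}\Big[1+\log\Big(1+\frac yx\Big)\Big]\le C\log\frac2\rho\;\log\frac{x+y'}{x+y}.
\]
The last logarithms sum over $j$ to $2\log|p(r'\zeta)/p(r\zeta)|+d\log(r/r')\le4M+2d\delta$. $\square$
\medskip

We next split $\log P_I$ into local terms. For $|w|<1$, take the branches that vanish at $w=0$ and define
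\[
g^{(n)}(m,w)=\log\frac{P_{[m,m+n-1]}(w)}{P_{[m+1,m+n-1]}(w)}=\sum_{t\ge1}g_t(m)w^t,\qquad G_I(w)=\sum_{m\in I}g^{(n)}(m,w).
\]
Here $g_t(m)=-t^{-1}(\tr U^t_{[m,m+n-1]}-\tr U^t_{[m+1,m+n-1]})$, so $|g_t|\le2n/t$. Put also $f_t(m)=g_t(m)+(-\chi_m)^t/t$ and
\[
F_I(w)=G_I(w)-\log\Pi_I(w)=\sum_{t\ge1}w^t\sum_{m\in I}f_t(m).
\]
By a \emph{form of degree $t$} we mean a homogeneous polynomial $\varphi$ of degree $t$ in $n$ variables that is bounded by $3n/t$ when all variables have modulus one. We abbreviate $\varphi(\chi_m,\dots,\chi_{m+n-1})$ to $\varphi(m)$. The quantities $g_t$, $f_t$ and $\chi_m^t/t$ are forms.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\alpha$ be Diophantine and let $\varphi$ be a form of degree $t$. Let $I$ and $H$ be intervals with $|I|\le N$ and $|H|=L\le N$. Then, uniformly in $\beta$,}
\begin{equation}
\Big|\sum_{m\in I}\varphi(m)\Big|\le Cn^{3/2}\sqrt{N/t}\,\log^{3/2}2N .
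\label{lin}
\end{equation}
\emph{If $\epsilon=\pm1$ and $t+\epsilon\ne0$, then also}
\begin{equation}
\Big|\sum_{m\in I}\sum_{d\in H}\varphi(m)\chi_{m+d}^{\epsilon}\Big|\le Cn^{3/2}\sqrt{NL/t}\,\log^32N .
\label{bil}
\end{equation}

\emph{Proof.} As $h$ runs over $2N$ consecutive integers, the points $2\alpha h$ are separated modulo one by $c/(N\log^22N)$. Any set of at most $2N$ points $x_h$ with this separation satisfies, for every $x$,
\begin{equation}
\sum_h\min(N,\|x_h-x\|^{-1})\le CN\log^32N .
\label{sep}
\end{equation}

By homogeneity $\varphi(m)=\chi_m^t\tilde\varphi(2\alpha m+\beta)$, where $\tilde\varphi(y)=\sum_{0\le l<tn}c_le(-ly)$ is the value of $\varphi$ at the variables $e(-jy-\alpha j^2)$, $0\le j<n$. Thus $\sum|c_l|^2\le(3n/t)^2$. Let $Q=8tn$ and $\Phi(l)=2[\sin(\pi l/Q)/(\pi l/Q)]^2$. Then $\Phi(l)\ge1$ for $0\le l<tn$, and $\sum_l\Phi(l)e(lx)=2Q\max(0,1-Q\|x\|)$. The Cauchy--Schwarz inequality in $l$ gives, for finitely supported $v$,
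\begin{equation}
\Big|\sum_mv_m\tilde\varphi(2\alpha m+\beta)\Big|^2\le\frac{Cn^3}t\sum_{\|2\alpha h\|\le1/Q}\Big|\sum_mv_{m+h}\bar v_m\Big| .
\label{sieve}
\end{equation}
Take $v_m=\chi_m^t$ on $I$. The inner sum is geometric and at most $\min(N,\|2t\alpha h\|^{-1})$. The restriction on $h$ gives $\|2t\alpha h\|=t\|2\alpha h\|$, so Eq.~\eqref{sep} proves Eq.~\eqref{lin}.

Now take $v_m=\chi_m^t\sum_{d\in H}\chi_{m+d}^\epsilon$ on $I$, and let $h'$ be the difference of the two values of $d$. Summing geometric series in $m$ and $d$ bounds the double sum in Eq.~\eqref{sieve} by
\[
\sum_{\substack{|h|<N\\ \|2\alpha h\|\le1/Q}}\ \sum_{|h'|<L}\min(L,|\xi'|^{-1})\min(N,\|y\|^{-1}),\qquad y=t\xi+\epsilon\xi' .
\]
Here $\xi,\xi'\in[-\frac12,\frac12]$ represent $2\alpha h$ and $2\alpha(h+h')$ modulo one. Since $|y|\le5/8$, we have $|y|\le2\|y\|$. Also $|\xi|\le|y|+|\xi'|$.

If $|y|\ge|\xi'|$, then $\|2\alpha h\|\le4\|y\|$. Summing first over $h'$ and then over $h$ by Eq.~\eqref{sep} gives $CNL\log^62N$.

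If $|y|<|\xi'|$, then $\|2\alpha h'\|\le3|\xi'|$, and we use $y\equiv(t+\epsilon)\xi+2\epsilon\alpha h'$. The points $(t+\epsilon)\xi$ lie in $[-\frac14,\frac14]$. They are at least as well separated as the points $\xi$, because $t+\epsilon\ge1$. Summing first over $h$ and then over $h'$ gives the same bound. $\square$

\medskip\noindent\textbf{Lemma 3.} \emph{Let $\alpha$ be Diophantine. The following bounds are uniform in $\beta$ and in the position of $I$.}

(i) \emph{Let $|I|=j$, $|w|\le1$, and let $p$ be $P_I$ or $\Pi_I$. Then $\log|p(w)|\le Cj^{9/10}$. If all linear factors of $p(w)$ have modulus at least $\rho$, where $\rho\le1$, then $\log|p(w)|\ge-Cj^{9/10}\log(2/\rho)$.}

(ii) \emph{Let $N$ be large and $n=\lceil\ell^{11}\rceil$. For $|I|\le8N$ and $|w|\le1-1/N$,}
\begin{equation}
|\log P_I(w)-G_I(w)|\le Cn^2\ell .
\label{local}
\end{equation}

\emph{Proof.} The transfer matrix has determinant one, so
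\[
D_{[m,m+j]}D_{[m+1,m+j-1]}=D_{[m,m+j-1]}D_{[m+1,m+j]}-1 .
\]
With $\varepsilon_j=1/(D_{[m,m+j-1]}D_{[m+1,m+j]})$ this gives
\[
g^{(j+1)}(m,w)-g^{(j)}(m,w)=\log\frac{1-\varepsilon_j(w)}{1-\varepsilon_j(0)} .
\]
Suppose that $|1/D_{I'}|\le\tau_{|I'|}\le1/2$ on the disk $|w|\le1-\delta$ for all intervals with $|I'|\ge n$. We have $\log P_{[a,b]}=\sum_{m=a}^bg^{(b-m+1)}(m,\cdot)$ and $|g^{(j)}|\le2j\log(1/\delta)$. Using the latter bound for the last $n$ sites, we obtain on this disk
\begin{equation}
|\log P_I-G_I|\le4n^2\log(1/\delta)+C|I|\sum_{j\ge n}\tau_j^2 .
\label{tele}
\end{equation}

On the same disk $\operatorname{Im}T_m(w)\ge\delta/2$. Conjugating $W_I+T$ by $\operatorname{diag}(e^{c\delta m})$ changes it by at most $\delta/4$ in norm, if $c$ is small. Since $\pm1/D_I$ is the corner entry of the inverse of $\frac2k(W_I+T)$, we may take $\tau_j=C\delta^{-1}e^{-c\delta j}$. This is the Combes--Thomas argument~\cite{CT}.

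For large $|I|=j$, choose $\delta=j^{-1/10}$ and $n=\lceil\delta^{-2}\rceil$. The right side of Eq.~\eqref{tele} is then $O(j^{2/5}\log j)$. Summing Eq.~\eqref{lin} over $t$ gives
\[
|G_I|+|\log\Pi_I|\le Cn^{3/2}\delta^{-1/2}j^{1/2}\log^{3/2}j\le Cj^{9/10}.
\]
Lemma 1 now proves (i). For bounded $j$ the claim is immediate.

For $|w|\le1-1/N$ we can use (i) with $\rho=1/N$. By Eq.~\eqref{factor},
\[
|1/D_I|\le C\exp(-\gamma j+Cj^{9/10}\ell)\le e^{-\gamma j/2}\qquad(j=|I|\ge\ell^{11}).
\]
A second application of Eq.~\eqref{tele} proves (ii). $\square$
\medskip

From now on $n=\lceil\ell^{11}\rceil$. We turn to the mechanism that produces shoulders. Fix a window of $N$ sites, a length $\sqrt N\le L\le N\ell^{-4}$, and $1/N\le\delta\le1/4$. Cut three disjoint blocks of $\lfloor N/3\rfloor$ consecutive sites from the window. For each block, let $J$ be the set of $i$ such that $I_i=[i,i+L-1]$ lies in that block. Define
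\begin{gather*}
M(I)=\max_{w=rz,\,r'z}\big(|G_I(w)|+|\log\Pi_I(w)|\big),\\
S=\sum_{\substack{t\ge1,\ \epsilon=\pm1\\ t+\epsilon\ne0}}r^tz^{t+\epsilon}S_{t,\epsilon},\qquad
S_{t,\epsilon}=\sum_{i\in J}\ \sum_{m,m'\in I_i}f_t(m)\chi_{m'}^\epsilon .
\end{gather*}

\noindent\textbf{Lemma 4.} \emph{Let $\alpha$ be Diophantine and $N$ large. Suppose that $M(I)\le M$ for every interval $I$ in the window, and that for each block}
\begin{equation}
\sqrt L\,(M+N\delta)\le N\ell^{-3},\qquad |S|\le NL/\ell .
\label{hyp}
\end{equation}
\emph{Then there is an interval $I_i$ in the window such that Eq.~\eqref{shoulder} holds for every solution.}

\emph{Proof.} At most two sites of the window have $|1+z\chi_m|<N^{-6}$. Indeed, suppose that $m_1<m_2<m_3$ are three such sites. Combine their phases with the coefficients $m_3-m_2$, $m_1-m_3$ and $m_2-m_1$. This gives $\|q\alpha\|\le2N^{-5}$ for $q=(m_2-m_1)(m_3-m_2)(m_3-m_1)\le N^3$, contrary to the Diophantine condition. Choose a block that contains no such site.

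Let $q_m$ be the terms of Eq.~\eqref{radial} for the factors $1+z\chi_m$. By Lemma 1 their sum over the block is at most $C(M+N\delta)\ell$. Put $Y_i=\log\|A_{I_i}\|-\gamma L$. Apply Eqs.~\eqref{factor}, \eqref{radial} and \eqref{local} to the four entries of $A_{I_i}$. Removing an end site changes $G_I$ by at most $2n\ell$, and $|1+z\chi_m|\le2$, so
\begin{equation}
Y_i\le\re F_{I_i}(rz)+L\delta+Cn^2\ell+\sum_{m\in I_i}q_m .
\label{Y}
\end{equation}

Let $\Theta_i=z\sum_{m\in I_i}\chi_m$. By Eq.~\eqref{lin} with $n=t=1$, we have $|\Theta_i|\le\Lambda:=C\sqrt L\,\ell^{3/2}$. Multiply Eq.~\eqref{Y} by the weight $\Lambda+\re\Theta_i\in[0,2\Lambda]$ and sum over $J$. The last three terms contribute at most
\[
C\Lambda\big[NL\delta+Nn^2\ell+L(M+N\delta)\ell\big]=o(NL).
\]
Also $\sum_{i\in J}F_{I_i}=\sum_{p=0}^{L-1}F_{J+p}$, so the constant part of the weight contributes at most $\Lambda LM=o(NL)$. What remains is
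\begin{equation}
\frac12\re\sum_{i\in J}F_{I_i}(rz)(\Theta_i+\bar\Theta_i)
=\frac12\re S+\frac r2\re\sum_{i\in J}\bar\Theta_i\,z\sum_{m\in I_i}f_1(m).
\label{corr}
\end{equation}

The form $f_1$ is linear with bounded coefficients. Hence $z\sum_{I_i}f_1(m)=-\kappa_n\Theta_i+O(n^2)$, where $\kappa_n=1+\tr\mathcal C_{[1,n]}-\tr\mathcal C_{[1,n-1]}$. The eigenvalues of $W_{[1,n]}$ are $k\cos(\pi j/(n+1))-E$. The trapezoid rule for a smooth periodic function therefore gives
\begin{equation}
\re\kappa_n\to\kappa=\frac1\pi\int_0^{2\pi}\frac{d\theta}{1+(k\cos\theta-E)^2}>0 .
\label{kappa}
\end{equation}
Expanding the square and summing over $i$ first, we find
\begin{equation}
\sum_{i\in J}|\Theta_i|^2=|J|L+O\Big(L\sum_{0<h<L}\|2\alpha h\|^{-1}\Big)=|J|L+O(L^2\ell^3).
\label{energy}
\end{equation}
Since $|J|\ge N/5$, Eqs.~\eqref{hyp}--\eqref{energy} yield
\[
\sum_{i\in J}(\Lambda+\re\Theta_i)Y_i\le-cNL .
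\]
The weights sum to at most $2\Lambda N$. So some $i$ has $Y_i\le-cL/(2\Lambda)\le-\sqrt L/\ell^2$, and Eq.~\eqref{transfer} finishes the proof. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} Take $\delta=N^{-1/3}$. Summing Eq.~\eqref{lin} over $t$ gives $M\lesssim\sqrt{N/\delta}=N^{2/3}$. Next write
\[
S_{t,\epsilon}=\sum_{p=0}^{L-1}\ \sum_{m\in J+p}\ \sum_{d=-p}^{L-1-p}f_t(m)\chi^\epsilon_{m+d}.
\]
By Eq.~\eqref{bil},
\begin{equation}
|S_{t,\epsilon}|\lesssim L\sqrt{NL/t}.
\label{Sdet}
\end{equation}
Hence $|S|\lesssim L\sqrt{NL/\delta}=NL\,(L/N^{2/3})^{1/2}$. Both conditions in Eq.~\eqref{hyp} hold once $B$ is large. $\square$
\medskip

To prove Theorem 2, let $N$ run over powers of two. Take $\delta=N^{-1/2}$, $L=\lfloor N\ell^{-B}\rfloor$ and the window $[N+1,2N]$. We shall show that, outside a null set of parameters, each lineshape has the following three properties for all large $N$:

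(P1) $M(I)\lesssim\sqrt N$ for all $I\subset[N,8N]$;

(P2) $|S|\le NL/\ell$ for each block;

(P3) $z$ is at distance at least $N^{-10}$ from all zeros of $P_I$ and $\Pi_I$, for all $I\subset[N,8N]$.

\noindent In cases (a) and (c) we discard the null set of non-Diophantine $\alpha$. In case (c) we treat each integer $E_0$ separately.

We first check that these properties imply Eq.~\eqref{main}. For large $B$, (P1) and (P2) give Eq.~\eqref{hyp}. Lemma 4 then provides a site in $[N,2N+1]$ with $|\log|\eta_m||\ge\sqrt L/(2\ell^2)-C$. This is the lower bound, since every interval $[N',4N']$ contains $[N,2N+1]$ for some power of two $N\ge N'$.

For the upper bound, combine (P1) and (P3) with Lemma 1 and Eqs.~\eqref{factor} and \eqref{local}:
\begin{equation}
\log|D_I(z)|=\gamma|I|+O^*(\sqrt N)\qquad(I\subset[N,8N]).
\label{Dsharp}
\end{equation}
By (P3) there are no poles at large $m$, so $X_N=\gamma N+\log R_N$ is finite for large $N$. Equations~\eqref{transfer} and \eqref{Dsharp} give $X_{2N}\ge X_N-O^*(\sqrt N)$. Summing over scales gives $X_N\ge-O^*(\sqrt N)$.

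Now let $N<m\le2N$. Use Eq.~\eqref{cramer} with $b=8N$, choosing $a\in\{N,N+1\}$ so that $|u_{a-1}|\ge R_N/\sqrt2$. After division by $D_I$, the first term has modulus $\exp[X_N-\gamma m+O^*(\sqrt N)]$. The second is at most $\exp[-6\gamma N+O^*(\sqrt N)]$ and is negligible in comparison. Thus
\[
\log|\eta_m|=X_N+O^*(\sqrt N).
\]
In particular $X_{2N}=X_N+O^*(\sqrt N)$. Summing over scales once more proves the upper bound.

We now establish (P3). In case (d) there are $O(N^3)$ zeros to avoid, and the Borel--Cantelli lemma applies directly.

In the other cases, fix $m_0$ with $u_{m_0}\ne0$. Apply Eq.~\eqref{cramer}, multiplied by $\Pi_I$, at $m_0$ with $I=[-n,n]$. The polynomial bound on $u$ and the upper bounds of Lemma 3(i) give $\log|P_{[-n,n]}(z)|\le-\gamma n+O(n^{9/10})$. Since $n^{9/10}\ell=o(n)$, the lower bound of Lemma 3(i) shows that, for large $N$,
\begin{equation}
z\ \text{is within}\ N^{-10}\ \text{of a zero of}\ P_{[-n,n]} .
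\label{central}
\end{equation}

Let $s\in[0,1]$ be the parameter being averaged. Thus $s=\alpha$ and $\nu_m=m^2$ in cases (a) and (c), while $s=\beta$ and $\nu_m=m$ in case (b). Let $x$ be the spectral parameter, namely $\omega/2\pi\in[0,1]$ in (a) and (b), and $E$ in (c). Write the zeros of $P_I$ as $ze(\vartheta_j)$. Order them cyclically, so that the $\vartheta_j(s,x)$ are continuous real functions. These are piecewise analytic in each variable. If $\psi$ is the corresponding normalized eigenvector of $U_I$, first-order perturbation theory gives
\[
\partial_s\vartheta_j=\sum_m\nu_m|\psi_m|^2,\qquad
\partial_x\vartheta_j=-1\quad\text{or}\quad\partial_x\vartheta_j=\pi^{-1}\langle\psi,(1+W_I^2)^{-1}\psi\rangle .
\]
The last expression applies in case (c). In all cases $\partial_x\vartheta_j$ has a fixed sign and $c\le|\partial_x\vartheta_j|\le C$. For $I=[-n,n]$ we have $|\partial_s\vartheta_j|\le n^2$. For $I\subset[N,8N]$ we have $N\le\partial_s\vartheta_j\le64N^2$. The zeros of $\Pi_I$ obey the same bounds in $s$, and $|\partial_x\vartheta_j|\le C$.

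If Eq.~\eqref{central} holds and (P3) fails, then one central function $\vartheta$ and one distant function $\vartheta'$ are each within $N^{-10}$ of an integer. There are $O^*(N^5)$ choices of the two functions and the two integers. Two points $(s,x)$ and $(s',x')$ with the same choices satisfy
\[
c|x-x'|\le n^2|s-s'|+2N^{-10},\qquad N|s-s'|\le C|x-x'|+2N^{-10}.
\]
Hence $|s-s'|\le CN^{-11}$. The exceptional values of $s$ therefore have measure $O^*(N^{-6})$, and Borel--Cantelli proves (P3).

Properties (P1) and (P2) will follow from two moment bounds:
\begin{equation}
\|M(I)\|_2\lesssim\sqrt{|I|},\qquad \|S\|_{4/3}\lesssim NL\,(L/N)^{1/4}.
\label{mom}
\end{equation}
In cases (a) and (b) the norms are taken in $s$, \emph{after a supremum over $\omega$}. In case (d) they are taken in $\omega$. Case (c) is treated last.

Each interval in $[N,8N]$ is a union of $O(\ell)$ dyadic intervals, and the lengths of all dyadic intervals in $[N,8N]$ sum to $O(N\ell)$. So the first bound gives $\|\max_IM(I)\|_2\lesssim\sqrt N$. By Markov's inequality, (P1) fails on a set of measure $O(\ell^{-2})$, and so does (P2) when $B$ is large. These measures are summable over powers of two.

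In case (d), Eq.~\eqref{mom} follows from Parseval's identity in $\omega$, Eqs.~\eqref{lin} and \eqref{Sdet}, and $\sum_tr^{2t}/t\le C\ell$.

In cases (a) and (b), a form $\varphi(m)$ of degree $t$ is a trigonometric polynomial in $s$ with frequencies in $-t[\nu_m,\nu_{m+n-1}]$. For $m,m'\ge N$ with $|m-m'|\ge n$, the functions $\varphi(m)$ and $\varphi(m')$ are therefore orthogonal. This gives
\begin{equation}
\Big\|\sum_{m\in I}\varphi(m)\Big\|_2\lesssim\sqrt{|I|}/t,
\label{orth}
\end{equation}
which improves on Eq.~\eqref{lin} by a factor $\sqrt t$. Since $\sum_tr^t/t\le\ell$, the triangle inequality in $t$ proves the first bound in Eq.~\eqref{mom}.

For the second bound we need
\begin{equation}
\|\Theta_i\|_4\lesssim\sqrt L .
\label{four}
\end{equation}
In case (b) this holds pointwise. In case (a), $\|\Theta_i\|_4^4$ is at most the number of solutions in $I_i$ of
\[
(m_1-m_3)(m_1+m_3)=(m_4-m_2)(m_4+m_2).
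\]
There are $L^2$ solutions with $m_1=m_3$. For the others, write $m_1-m_3=hp$ and $m_4-m_2=hq$ with $h\ge1$ and $p,q$ coprime. Then $m_1+m_3=vq$ and $m_2+m_4=vp$ for an integer $v$. Each of $h$ and $v$ takes $O(L/\max(|p|,|q|))$ values. Summing over $p$ and $q$ gives $O(L^2\ell)$, which proves Eq.~\eqref{four}.

Write $S_{t,\epsilon}=\sum_{i\in J}h_i$, where $h_i=\sum_{m,m'\in I_i}f_t(m)\chi_{m'}^\epsilon$. H\"older's inequality with Eqs.~\eqref{orth} and \eqref{four} gives $\|h_i\|_{4/3}\lesssim L/t$. Put $\sigma=N$ if $s=\alpha$, and $\sigma=1$ if $s=\beta$. The frequencies of $h_i$ lie within
\[
(t+1)(\nu_{i+2L}-\nu_i)\le10(t+1)L\sigma
\]
of the center $-(t+\epsilon)\nu_i$. Let $\Delta=11(t+1)L\sigma$. Because $t+\epsilon\ge(t+1)/3$, the centers for $i$ in one residue class modulo $200L$ are at least $6\Delta$ apart. Within such a class,
\begin{equation}
\Big\|\sum_ih_i\Big\|_{4/3}\le C\Big(\sum_i\|h_i\|_{4/3}^{4/3}\Big)^{3/4}.
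\label{TVV}
\end{equation}
This is a standard almost-orthogonality estimate~\cite{TVV}. To verify it, take de la Vall\'ee Poussin kernels $V_i$ whose multipliers equal one within $\Delta$ of the $i$th center and vanish beyond $2\Delta$. The map $(h_i)\mapsto\sum V_i*h_i$ is bounded from $\ell^1(L^1)$ to $L^1$ and from $\ell^2(L^2)$ to $L^2$, and Eq.~\eqref{TVV} follows by interpolation.

There are $200L$ classes, each with at most $N/L$ members. So $\|S_{t,\epsilon}\|_{4/3}\lesssim L(N/L)^{3/4}L/t$. Summing over $t$ with the weights $r^t$ proves Eq.~\eqref{mom} in cases (a) and (b).

In case (c) the forms depend on the eigenvalue $E$, which itself varies with $\alpha$. Divide the $\alpha$ interval into $N$ cells $\Gamma$ of length $1/N$. If Eq.~\eqref{central} holds at $(\alpha,E)$ with $\alpha\in\Gamma$, then at the midpoint of $\Gamma$ one of the $2n+1$ central functions $\vartheta_j$ is within $2n^2/N$ of an integer. These functions are monotone in $E$, with slopes between $c$ and $C$. So $E$ lies within $1/N$ of one of $O(n^3)$ numbers in $[-E_0,E_0]$ that depend only on $\Gamma$.

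Since $\|\partial_E\mathcal C_I\|\le2$, we have $|\partial_Ef_t|=|\partial_Eg_t|\le4n$. A change of $1/N$ in $E$ thus changes $M(I)$ by $O(n/\delta)\lesssim\sqrt N$. It changes $S$ by $O(nL\Lambda/\delta)\lesssim NL(L/N)^{1/2}$. Both errors are harmless for large $B$, and a union bound over $O(n^3)$ choices costs only a power of $\ell$. It is therefore enough to prove Eq.~\eqref{mom} when $E$ is a step function of $\alpha$, constant on each cell.

Let $\Phi_\Gamma\ge0$ be the Fej\'er kernel of degree $N-1$ centered on $\Gamma$, scaled so that $\Phi_\Gamma\ge1$ on $\Gamma$ and $\sum_\Gamma\Phi_\Gamma\le C$. A subscript $\Gamma$ on a form will mean that $E$ is frozen at its value on $\Gamma$. For $m,m'\ge N$ and $|m-m'|\ge n$, the frequency ranges of $\varphi_\Gamma(m)$ and $\varphi_\Gamma(m')$ are more than $N$ apart. These functions remain orthogonal with the weight $\Phi_\Gamma$, so
\[
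\sum_\Gamma\int_0^1\Phi_\Gamma\Big|\sum_{m\in I}\varphi_\Gamma(m)\Big|^2d\alpha\lesssim|I|/t^2 .
\]
This proves Eq.~\eqref{orth} for the step function. Together with Eq.~\eqref{four} and H\"older's inequality, it also gives
\[
\sum_\Gamma\|\Phi_\Gamma h_{i,\Gamma}\|_{4/3}^{4/3}\lesssim(L/t)^{4/3}.
\]
The frequencies of $\Phi_\Gamma h_{i,\Gamma}$ still lie within $\Delta$ of their centers. Apply Eq.~\eqref{TVV} to these functions for each $\Gamma$, raise to the power $4/3$, and sum over $\Gamma$. This gives the same bound on $S_{t,\epsilon}$ as before, and completes the proof of Theorem 2. $\square$
\medskip

Lineshapes exist in all four cases. In (a)--(c), Shnol's theorem supplies polynomially bounded solutions at spectrally almost every point, wherever the operator is defined. In (d), Lemma 3(i) and Borel--Cantelli give $\log\|A_{[1,m]}\|=\gamma m+o(m)$ and $\log(1+|T_m|)=o(m)$ for almost every $\omega$. Ruelle's deterministic form of the Oseledets theorem~\cite{R} then provides a decaying solution.

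The proof identifies a source of the shoulders. For $E=0$, Eq.~\eqref{kappa} gives $\kappa=2/\sqrt{1+k^2}$. Up to boundary terms, the first harmonic in $\omega$ of $\gamma|I|-\log|D_I|$ is then
\[
\frac2{\sqrt{1+k^2}}\sum_{m\in I}\cos[\omega-K(m)] .
\]
For quadratic $K$ this is a projection of a Weyl-sum curlicue~\cite{BeG}. Its amplitude depends on $k$, and its typical size is $\sqrt{|I|}$. Lemma 4 shows that the higher harmonics cannot cancel it throughout a window. For linear $K$ with irrational slope the same sum is bounded, so Eq.~\eqref{energy} fails and this mechanism is absent.

Theorem 2 also fixes the rate at which a measured inverse localization length $-m^{-1}\log|u_m|$ approaches the Lloyd value. Its largest deviation on the scale $m$ is $m^{-1/2+o(1)}$. The exponent is the same as in the random Lloyd model~\cite{DLA}, although only one parameter is varied here. Weyl sums have also been linked to the Lyapunov exponent of the cosine skew-shift model at weak disorder~\cite{HLS}. The exponent $1/2$ has a counterpart in the metric discrepancy of polynomial sequences~\cite{AL}.

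Some questions remain open. At the single point $\alpha=\sqrt5-1$, $\beta=0$, we obtain the exponent $1/2$ for the decaying solution at almost every $\omega$, but only the lower bound $1/3$ at the exceptional values where normalizable states occur. The gap comes from the factor $\sqrt t$ between Eqs.~\eqref{lin} and \eqref{orth}. Our lower bounds concern whole windows and do not single out the Fibonacci sites used in decimation. Finally, the argument relies on nearest-neighbor hopping and does not cover the cosine kick of the standard rotor.

\end{document}
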